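\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Green's Function and Anomalous Diffusion for the Vlasov-Poisson-Landau System in a Uniform Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The large-time behavior of the ionic Vlasov-Poisson-Landau system with Coulomb collisions is determined in $\R^3$, in a uniform magnetic field of any nonzero strength. The Green's function is shown to consist of an anisotropic density wave and a remainder which decays at the rate $t^{-3/4}$ of the heat equation. The density wave spreads like $t^{1/4}$ across the field and like $t^{3/4}$ along it. Furthermore, small perturbations of the Maxwellian give global solutions of the nonlinear system with the same structure. Their $L^2$ norm decays exactly like $t^{-5/8}$ when the excess mass is nonzero. Their density, integrated along the field lines, obeys the fourth-order law of like-particle diffusion predicted by Simon and by Longmire and Rosenbluth.
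\end{abstract}

\tableofcontents

\section{Introduction}

Consider a plasma in a constant magnetic field $be_3$, $b\ne0$, whose electrons are in Boltzmann equilibrium. The ions are then governed by the Vlasov-Poisson-Landau (VPL) system
\begin{align}
&\partial_tF+v\cdot\nabla_xF+(b\,v\times e_3-\kappa\nabla_x\phi)\cdot\nabla_vF=Q(F,F),\label{V1}\\
&-\Delta_x\phi=\int_{\R^3}F\,dv-e^{\phi}.\label{V2}
\end{align}
Here $F(t,x,v)\ge0$ is the ion distribution on $\R_+\times\R^3\times\R^3$, $\phi$ is the electric potential, and $\kappa\ge0$ is the ratio of the electron and ion temperatures. The case $\kappa=0$ is the Landau equation with a Lorentz force. Coulomb collisions are described by
$$
Q(F,G)=\nabla_v\cdot\big\{(\Psi*F)\nabla_vG-(\Psi*\nabla_vF)G\big\},\qquad
\Psi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
$$

Without a magnetic field, the theory near Maxwellians is well developed. Global solutions on the torus were constructed in \cite{Guo1} for the Landau equation and in \cite{Guo2} for the two-species VPL system. The whole space was treated, with decay rates, in \cite{SZ,Wang}. For the ionic model with hard sphere collisions, the optimal $L^2$ rate $(1+t)^{-3/4}$ was found in \cite{LYZ}, and the pointwise structure of the Green's function in \cite{LQZ}. In that model every fluid mode is damped at second order in the frequency.

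A magnetic field changes this picture. A collision between like particles does not move the mean of their guiding centers, so Fick's law fails across the field. Simon \cite{Simon} and Longmire and Rosenbluth \cite{LR} predicted that it is replaced by a fourth-order law with a coefficient of order $b^{-4}$. The relevant viscosities were computed in \cite{Brag}, and \cite{GLN} explains the law by conservation of the dipole moment. On the rigorous side, the linearized Vlasov and Vlasov-Fokker-Planck equations in a uniform field were analyzed on the torus in \cite{BW}. A constant field also appears in the two-species setting of \cite{JLZ}, where unlike particles collide as well. The closest earlier result concerns a fluid model: Fujii and Watanabe \cite{FW} found fourth-order damping for the compressible Navier-Stokes-Coriolis system and constructed global solutions. To our knowledge, the stability and large-time behavior of \eqref{V1}--\eqref{V2} in the whole space have remained open, and the like-particle law has not been derived from a nonlinear kinetic equation.

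In this paper we settle both questions for small perturbations of the equilibrium $(M,0)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Put $F=M+\sqrt Mf$ and
$$
\chi_0=\sqrt M,\qquad \chi_j=v_j\chi_0\ \ (j=1,2,3),\qquad \chi_4=\frac{|v|^2-3}{\sqrt6}\chi_0 .
$$
With $(\cdot,\cdot)$ the inner product of $L^2(\R^3_v)$, the fluid moments are $n=(f,\chi_0)$, $m_j=(f,\chi_j)$ and $q=(f,\chi_4)$. The system becomes
\begin{align}
&\partial_tf+v\cdot\nabla_xf+\kappa\nabla_x\phi\cdot v\chi_0+b\Omega f-Lf
=\kappa\nabla_x\phi\cdot\Big(\nabla_v-\frac v2\Big)f+\Gamma(f,f),\label{P1}\\
&(I-\Delta_x)\phi=n-(e^\phi-1-\phi),\qquad f|_{t=0}=f_0,\label{P2}
\end{align}
where
$$
\Omega=v_2\partial_{v_1}-v_1\partial_{v_2},\quad \Gamma(f,g)=\chi_0^{-1}Q(\chi_0f,\chi_0g),\quad Lf=\Gamma(\chi_0,f)+\Gamma(f,\chi_0).
$$
The operator $L$ is self-adjoint, non-positive and invariant under $O(3)$. Its null space is spanned by $\chi_0,\dots,\chi_4$. We write $P_0$ for the projection onto this space and $P_1=I-P_0$. The Green's function $G(t)$ is the solution operator of
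\begin{equation}\label{lin}
\partial_tf=Bf,\qquad Bf=Lf-b\Omega f-v\cdot\nabla_xf-\kappa\chi_0\,v\cdot\nabla_x(I-\Delta_x)^{-1}n .
\end{equation}

\noindent\textbf{Notations.} Let $\la v\ra=(1+|v|^2)^{1/2}$, $\|f\|_\ell=\|\la v\ra^\ell f\|_{L^2_v}$ and $\|f\|=\|f\|_0$. The Landau dissipation norm is
$$
\|f\|_{\sigma,\ell}^2=\int\la v\ra^{2\ell}\big(|\nabla_vf|_v^2+\la v\ra^{-1}|f|^2\big)dv,\qquad
|\zeta|_v^2=\la v\ra^{-3}\big(|\zeta|^2+|v\times\zeta|^2\big).
$$
The space $H_\sigma$ has the norm $\|\cdot\|_\sigma=\|\cdot\|_{\sigma,0}$, and its dual $H_\sigma^*$ has the norm $\|\cdot\|_*\le\|\cdot\|_{1/2}$. In symbols such as $H^2H_\sigma$ and $L^1L^2$, the first space refers to $x$ and the second to $v$. Set
$$
\E_\ell(f)=\sum_{|\alpha|\le2}\int\|\partial_x^\alpha f\|_{\ell-2|\alpha|}^2dx,\qquad
\D_\ell(f)=\sum_{|\alpha|\le2}\int\|\partial_x^\alpha f\|_{\sigma,\ell-2|\alpha|}^2dx .
$$
We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and write $x=(x',x_3)$, $\xi=(\xi',\xi_3)$,
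$$
a=|\xi'|,\qquad \tau=a+\frac{|\xi_3|}{a^2},\qquad \rho=\frac{|\xi|^2}{1+|\xi|^2},
$$
with $\tau=\infty$ if $a=0$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, may depend on $b$ and $\kappa$ but not on $t$ or $\xi$.

For real $\beta\ne0$ define the viscosity
$$
\eta(\beta)=\re\big((i\beta-L)^{-1}v_1v_2\chi_0,\,v_1v_2\chi_0\big)>0,
$$
and put
\begin{equation}\label{Lam}
\Lambda(\xi)=D_1|\xi'|^4+D_2\frac{\xi_3^2}{|\xi'|^2},\qquad D_1=\frac{(1+\kappa)\eta(2b)}{b^2},\quad D_2=\frac{1+\kappa}{\eta(b)} .
\end{equation}
The density wave $\G$ is defined by $\hat\G(t,\xi)=e^{-t\Lambda(\xi)}$. It is self-similar:
$$
\G(t,x)=t^{-5/4}\G(1,t^{-1/4}x',t^{-3/4}x_3).
$$

Our first result describes the Green's function. Let $n_0=(f_0,\chi_0)$.

\begin{thm}\label{th1}
Let $b\ne0$, $\kappa\ge0$ and $\delta=\|\la v\ra^2f_0\|_{H^2L^2}+\|f_0\|_{L^1L^2}<\infty$. Then $f(t)=G(t)f_0$ satisfies
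\begin{equation}\label{R1}
\|f(t)-(\G(t)*n_0)\chi_0\|_{H^2L^2}\le C\delta(1+t)^{-3/4}.
\end{equation}
Moreover, $\hat n(t,\cdot)$ is bounded and continuous, and for all $t\ge0$ and $\xi'\ne0$,
\begin{equation}\label{R2}
|\hat n(t,\xi)-e^{-t\Lambda(\xi)}\hat n_0(\xi)|\le C\delta\Big(|\xi'|+\frac{|\xi_3|}{|\xi'|^2}\Big).
\end{equation}
\end{thm}

Our second result concerns the nonlinear system.

\begin{thm}\label{th2}
Let $b\neq0$ and $\kappa\ge0$. There is $\delta_0>0$ such that, if $M+\sqrt Mf_0\ge0$ and
$$
\delta=\E_7(f_0)^{1/2}+\|f_0\|_{L^1L^2}\le\delta_0,
$$
then \eqref{P1}--\eqref{P2} has a unique global solution with $\E_7(f)$ continuous and $\D_7(f)$ locally integrable in time. It satisfies $F\ge0$,
$$
\E_7(f(t))+(1+t)^{5/4}\E_6(f(t))\le C\delta^2,
$$
and has the following properties, where $\mathfrak m=\int n_0\,dx$.

(1) The conclusions of Theorem \ref{th1} hold for $f$, and
$$\|\phi(t)-\G(t)*n_0\|_{L^2}\le C\delta(1+t)^{-3/4}.$$

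(2) As $t\to\infty$, $\|f(t)-\mathfrak m\,\G(t)\chi_0\|_{L^2L^2}=o(t^{-5/8})$. In particular,
\begin{equation}\label{R3}
\lim_{t\to\infty}t^{5/8}\|f(t)\|_{L^2L^2}=|\mathfrak m|\Big((2\pi)^{-3}\int_{\R^3}e^{-2\Lambda(\xi)}d\xi\Big)^{1/2}.
\end{equation}

(3) The column density $\varrho(t,x')=\lim_{R\to\infty}\int n(t,x)e^{-x_3^2/R^2}dx_3$ exists in $\mathcal S'(\R^2)$, and
$$
t^{1/2}\varrho(t,t^{1/4}x')\to\mathfrak m\,K(1,x')\quad\text{in }\mathcal S'(\R^2)\text{ as }t\to\infty .
$$
Here $K$ is the fundamental solution of $\partial_tK+D_1\Delta_{x'}^2K=0$. The coefficient satisfies $b^4D_1\to(1+\kappa)/(5\sqrt\pi)$ as $|b|\to\infty$.
\end{thm}

Part (3) is the law of \cite{Simon,LR}. By \eqref{R1}, only the density is slow: the moments $m,q$ and the microscopic part $P_1f$ decay at least like $t^{-3/4}$.

The proofs face two obstacles. The Lorentz force can balance a pressure gradient, so the usual dissipation estimate for $\nabla_xn$ is false. Also, $L$ has no spectral gap, so a fluid eigenvalue cannot be isolated as it is for hard spheres.

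We first show that the density loses its second-order damping only in the cusp $\{\tau\le\varepsilon\}$ (Lemma \ref{diss}). This step uses interaction functionals in the manner of \cite{Kaw,DS}, one of them built on the guiding center density, together with the weighted inner product of \cite{LYZ}. Inside the cusp we construct an explicit approximate eigenfunction (Lemma \ref{mode}). Reversing the field gives its adjoint, and hence a slow amplitude $N$ with $\partial_tN\simeq-\Lambda N$. The remainder and $\tau N$ obey a joint Lyapunov inequality (Lemma \ref{lyap}), to which Fourier splitting \cite{Sch} applies.

Finally, the dissipation in this inequality controls $\dv m$. This makes $\|\partial_t\phi\|_{L^\infty}$ integrable in time, although the solution itself decays slowly. The weighted energy method of \cite{Guo2} then closes the nonlinear estimates.

Section \ref{s2} contains the analysis of $B$ at fixed frequency. Theorem \ref{th1} is proved in Section \ref{s3}, and Theorem \ref{th2} in Section \ref{s4}.

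\section{Spectral analysis}\label{s2}

We begin with the estimates of the collision operator.

\begin{lem}\label{coll}
For each $\ell\ge0$,
\begin{align}
-(Lf,f)&\ge c\|P_1f\|_\sigma^2,\label{L1}\\
-\re(\la v\ra^{2\ell}Lf,f)&\ge c\|f\|_{\sigma,\ell}^2-C\|f\|_{-1/2}^2,\label{L2}\\
|(\la v\ra^{2\ell}\Gamma(f,g),h)|&\le C\|f\|_{-1/2}\|g\|_{\sigma,\ell}\|h\|_{\sigma,\ell}.\label{L3}
\end{align}
\end{lem}

\begin{proof}
The bounds \eqref{L1} and \eqref{L2} are proved in \cite{Guo1} and \cite{SG}. Estimates of the type \eqref{L3} appear in \cite{Guo1,Guo2,Wang}. We recall the argument for the form needed here.

Let $\mathsf a=\Psi*(\chi_0f)$ and $\mathsf c=(\dv\Psi)*(\chi_0f)$, where $\dv\Psi=-2z/|z|^3$. Then
$$
(\Gamma(f,g),h)=-\int\Big(\nabla\bar h+\frac v2\bar h\Big)\cdot\Big\{\mathsf a\Big(\nabla g-\frac v2g\Big)-\mathsf c\,g\Big\}dv .
$$
We have $\zeta\cdot\Psi(z)\zeta=|z\times\zeta|^2/|z|^3$ and $|z|^{-1}\in L^2_{loc}$. So the Cauchy-Schwarz inequality gives $|\zeta\cdot\mathsf a\tilde\zeta|\lesssim\|f\|_{-1/2}|\zeta|_v|\tilde\zeta|_v$. Splitting the convolution at $|z|=1$ and using Young's inequality,
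$$
|\mathsf c|\lesssim\la v\ra^{-2}\|f\|_{-1/2}+\la v\ra^{-3}\mathsf c_1,\qquad\|\mathsf c_1\|_{L^3}\lesssim\|f\|_{-1/2}.
$$
Now replace $h$ by $\la v\ra^{2\ell}h$, and use $|v|_v\le\la v\ra^{-1/2}$ and $\|\la v\ra^{\ell-3/2}g\|_{L^6}\lesssim\|g\|_{\sigma,\ell}$.
\end{proof}

Fix $\xi$, and omit the hats on $f$, $S$ and their moments. With a source added, \eqref{lin} reads
\begin{equation}\label{ode}
\partial_tf=\hat Bf+S,\qquad \hat B=L-b\Omega-i(v\cdot\xi)W,
\end{equation}
where
$$
Wf=f+(w-1)n\chi_0,\qquad w=1+\frac{\kappa}{1+|\xi|^2}.
$$
We take $S\in L^2_tH_\sigma^*$ and $f\in C_tL^2\cap L^2_tH_\sigma$. The operators $\Omega$ and $iv\cdot\xi$ are skew and commute with radial cutoffs. Hence the energy identity holds in this class, and the Cauchy problem is well posed. Set
$$
d(f)^2=\|P_1f\|_\sigma^2+\rho\|P_0f\|^2,\qquad R(S,f)=\|P_1S\|_*\,d(f)+\|P_0S\|\,\|f\|_\sigma .
$$
Note that $d(f)\lesssim\|f\|_\sigma\lesssim\rho^{-1/2}d(f)$, and hence $R(S,f)\lesssim\|S\|_*\|f\|_\sigma$. Testing \eqref{ode} with $Wf$ gives
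\begin{equation}\label{en}
\Dt(Wf,f)+c\|P_1f\|_\sigma^2\le CR(S,f).
\end{equation}

We also need
\begin{equation}\label{J}
V=\xi_1v_1+\xi_2v_2,\qquad J=b^{-1}(\xi_2\chi_1-\xi_1\chi_2).
\end{equation}
Since $\Omega\chi_1=\chi_2$ and $\Omega\chi_2=-\chi_1$, we have $b\Omega J=V\chi_0$. Moreover, $P_0((v\cdot\xi)J)=0$.

\begin{lem}\label{diss}
(1) For each $\xi$ there is a Hermitian form $\LL(f)\approx\|f\|^2$ such that solutions of \eqref{ode} satisfy
\begin{equation}\label{d1}
\Dt\LL(f)+c\,d(f)^2\le C\rho|n|^2+CR(S,f).
\end{equation}
(2) Let $0<\varepsilon<1$. If $\xi\ne0$ and $\tau>\varepsilon$, the form can be chosen so that the term $C\rho|n|^2$ is absent. The constants then depend also on $\varepsilon$.
\end{lem}

\begin{proof}
Write $p=\|P_1f\|_\sigma$, $y=|(m,q)|$ and $R=R(S,f)$. The moments of \eqref{ode} satisfy
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\partial_tn+i\xi\cdot m=O(\|P_0S\|),\\
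&\partial_tm+i\xi\big(wn+\sqrt{2/3}\,q\big)-b\,m\times e_3=O(|\xi|p+\|P_0S\|),\\
&\partial_tq+i\sqrt{2/3}\,\xi\cdot m=O(|\xi|p+\|P_0S\|).
\end{aligned}\right.
\end{equation}
Let $h=iP_1((v\cdot\xi)P_0f)$. It does not depend on $n$, and $\|h\|\approx|\xi|y$. Since $\Omega$ commutes with $P_1$,
$$
(\partial_tf,h)=-\|h\|^2+O\big((\la\xi\ra p+\|P_1S\|_*)|\xi|y\big).
$$
By \eqref{mom},
$$
|(f,\partial_th)|\lesssim|\xi|p\big(|\xi||n|+\la\xi\ra y+|\xi|p+\|P_0S\|\big).
$$
Therefore $I_1=\la\xi\ra^{-2}\re(f,h)$ satisfies $|I_1|\lesssim\|f\|^2$ and
\begin{equation}\label{I1}
\Dt I_1+c\rho y^2\le Cp^2+C\rho p|n|+CR.
\end{equation}
Adding a small multiple of \eqref{I1} to \eqref{en} proves (1).

For (2) we construct $I_2$ with $|I_2|\le C_\varepsilon\|f\|^2$ and
\begin{equation}\label{I2}
\Dt I_2+\frac12\rho|n|^2\le C_\varepsilon(\rho y^2+p^2+R).
\end{equation}
If $|\xi|\ge\varepsilon/2$, take $I_2=\la\xi\ra^{-2}\re(m\cdot\overline{i\xi n})$. Then \eqref{I2} follows from \eqref{mom}, because $y^2\le C_\varepsilon\rho y^2$.

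If $|\xi|<\varepsilon/2$, then $|\xi_3|>\varepsilon a^2/2$, so $\rho\le C_\varepsilon|\xi_3|$. The guiding center density $\tilde n=n+i(f,J)$ satisfies $|\tilde n-n|\lesssim|\xi|y$. By the two properties of $J$ stated after \eqref{J},
$$
\partial_t\tilde n+i\xi_3m_3=O(|\xi|^2p+\|P_0S\|).
$$
Take $I_2=\rho\,\xi_3^{-2}\re(m_3\overline{i\xi_3\tilde n})$. The equation for $m_3$ contains no magnetic term, so
$$
\Dt I_2\le-\rho\re\big[(wn+\sqrt{2/3}\,q)\overline{\tilde n}\big]+\rho|m_3|^2+C_\varepsilon\big(|\xi|p|\tilde n|+|\xi|^2py+R\big).
$$
This again gives \eqref{I2}.

Finally put $\LL=(Wf,f)+\gamma I_1+\gamma\theta I_2$. Choose $\theta$ so small that the term $\theta C_\varepsilon\rho y^2$ is absorbed by the left side of \eqref{I1}. For any fixed $c_1>0$ we have $C\gamma\rho p|n|\le c_1p^2+C\gamma^2\rho|n|^2$. So all remaining terms other than $R$ are absorbed once $\gamma\ll\theta$.
\end{proof}

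Next we construct the slow mode. Put $\Lambda_0=\Lambda/(1+\kappa)$. For $\tau\le1$ we have
\begin{equation}\label{size}
a\le\tau,\qquad|\xi_3|\le a^2\tau,\qquad\rho\approx a^2,\qquad\Lambda\approx a^2\tau^2 .
\end{equation}

\begin{lem}\label{mode}
For $\tau\le1$ there is $X=X(\xi,b)$, orthogonal to $\chi_0$, such that $\psi=\chi_0-iwX$ satisfies
\begin{equation}\label{quasi}
\hat B\psi=-w\Lambda_0\chi_0+r,\qquad(r,\chi_0)=0,
\end{equation}
and
\begin{gather}
\|X\|_2+\|X\|_\sigma+\|\Omega X\|\lesssim\tau,\qquad\|P_1X\|_\sigma\lesssim a\tau,\label{X}\\
\|P_1r\|_*\lesssim a^2\tau,\qquad\|P_0r\|\lesssim a^2\tau^2 .\label{r}
\end{gather}
\end{lem}

\begin{proof}
Let $A=b\Omega-L$. Consider the functions $\pi(v)g(|v|)$, with $\pi$ a homogeneous harmonic quadratic polynomial. Their span is orthogonal to the null space of $L$. By rotational invariance, $L$ acts on the radial factor only. Hence all normalized functions $\pi\chi_0$ have the same spectral measure $\mu$ for $-L$. It is a probability measure on $(0,\infty)$, and
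\begin{equation}\label{eta}
\eta(\beta)=\int_0^\infty\frac{s}{s^2+\beta^2}\,d\mu(s).
\end{equation}
In particular, $\eta$ is positive and even.

Within this span, $A=i\beta-L$ with $\beta=\pm jb$ on the eigenspace $\Omega=\pm ij$, $j=1,2$. On such an eigenspace consider the form $(AY,(k+\la v\ra^4)\tilde Y)$ with $k$ large. By Lemma \ref{coll} it is bounded for the norm $\|Y\|_{\sigma,2}+\|Y\|_2$. For $\tilde Y=Y$, its real part is at least $c\|Y\|_{\sigma,2}^2$. The modulus of its imaginary part is at least $|\beta|\|Y\|_2^2-C\|Y\|_{\sigma,2}^2$. The Lax-Milgram theorem therefore solves $AY=\pi\chi_0$ with this norm finite.

The real functions $VJ$ and $V\chi_3$ have norms $a^2/|b|$ and $a$. They are sums of two conjugate eigenfunctions of the above kind, with $j=2$ and $j=1$ respectively. We thus obtain real microscopic functions $Y_1=A^{-1}(VJ)$ and $Y_2=A^{-1}(V\chi_3)$, of sizes $O(a^2)$ and $O(a)$ in the above norm, and
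\begin{equation}\label{YY}
(Y_1,VJ)=\eta(2b)\frac{a^4}{b^2},\qquad(Y_2,V\chi_3)=\eta(b)a^2 .
\end{equation}
The function $Y_1$ is even in $(v_1,v_2)$, and $Y_2$ is odd in $v_3$. Consequently
$$
P_0(VY_1)\in{\rm span}\{\chi_1,\chi_2\},\qquad P_0(VY_2)=\eta(b)a^2\chi_3 .
$$
On ${\rm span}\{\chi_1,\chi_2\}$ the operator $A=b\Omega$ is invertible. Let $J_1=O(a^3)$ be the solution of $AJ_1=-P_0(VY_1)$ in this space, and set
$$
X=J+J_1+z\chi_3-i(Y_1+zY_2),\qquad z=\frac{\xi_3}{\eta(b)a^2}=O(\tau).
$$
Then \eqref{X} holds. Using $AJ=V\chi_0$, $A\chi_3=0$ and $zP_0(VY_2)=\xi_3\chi_3$, we find
$$
(A+iv\cdot\xi)X=(v\cdot\xi)\chi_0+E,\qquad E=P_1\big(V(Y_1+zY_2)\big)+iVJ_1+i\xi_3v_3X .
$$
It follows that $\hat B\psi=iwE$. In $H_\sigma^*$, the first term of $E$ is $O(a^2\tau)$ and the other two are $O(a^2\tau^2)$.

It remains to compute $(E,\chi_0)=i(J_1,V\chi_0)+i\xi_3z$. By \eqref{YY},
$$
(J_1,V\chi_0)=(J_1,b\Omega J)=-(AJ_1,J)=(Y_1,VJ)=\eta(2b)\frac{a^4}{b^2}.
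$$
So $(E,\chi_0)=i\Lambda_0$, which proves \eqref{quasi} and \eqref{r}.
\end{proof}

\section{Green's function}\label{s3}

In this section we separate the slow amplitude from a solution and estimate what is left. A source term is kept throughout, for use in Section \ref{s4}.

\subsection{Fluid part}

Let $Z=\{\xi:\tau\le\varepsilon\}$, where $\varepsilon$ is fixed in the next lemma. Denote by $\tilde X,\tilde\psi,\tilde r$ the objects of Lemma \ref{mode} with $b$ replaced by $-b$. This does not change $\Lambda_0$. For $\xi\in Z$ define
$$
N=\frac1w\int(Wf)\tilde\psi\,dv=n-i\int f\tilde X\,dv,\qquad u=f-N\psi,\qquad d_0=a\tau^2|N| .
$$
For $\xi\notin Z$ put $u=f$, and let $N$, $\tau N$ and $d_0$ be zero. In both cases set
$$
d_1=d(u),\qquad\D=d_0^2+d_1^2 .
$$

\begin{lem}\label{lyap}
There is $\varepsilon\in(0,1)$ with the following properties. Let $\xi\ne0$, and let $f$ solve \eqref{ode} with $(S,\chi_0)=0$. If $\xi\in Z$, then $|N-n|\lesssim\tau\|f\|$, and $\omega=\partial_tN+\Lambda N$ satisfies
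\begin{equation}\label{om}
|\omega|\lesssim a\tau d_0+a\tau^2d_1+\tau\|S\|_* .
\end{equation}
For every $\xi\neq0$ there is a Hermitian form $\HH\approx\|u\|^2+|\tau N|^2$ such that
\begin{equation}\label{H}
\Dt\HH+c\D\le C\min\big\{\rho^{-1}\|S\|_*^2,\ \|S\|_*^2+\|S\|_*\|f\|\big\}.
\end{equation}
In addition,
\begin{equation}\label{ctrl}
\|f-N\chi_0\|^2\lesssim\HH,\qquad|\xi\cdot m|^2\lesssim\la\xi\ra^2\D,\qquad\|f\|_\sigma^2\lesssim\|f\|^2+\D .
\end{equation}
\end{lem}

\begin{proof}
Outside $Z$ everything follows from Lemma \ref{diss}(2). Let $\xi\in Z$. The constants below do not depend on $\varepsilon$.

With respect to the bilinear form $\int(Wf)g\,dv$, the transpose of $\hat B$ is the same operator with $b$ replaced by $-b$. Hence \eqref{quasi} gives
\begin{equation}\label{Nt}
\partial_tN=-w\Lambda_0n+\frac1w\int f\tilde r\,dv-i\int S\tilde X\,dv .
\end{equation}
Let $n_u=(u,\chi_0)=n-N=i\int f\tilde X\,dv$. Insert $f=u+N\psi$ and recall that $\|u\|_\sigma\lesssim d_1/a$. Then \eqref{X}, \eqref{r} and \eqref{size} yield
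\begin{gather}
a|n_u|\lesssim\tau d_1+d_0,\label{nu}\\
\Big|\int u\tilde r\,dv\Big|\lesssim a\tau^2d_1,\qquad
\Big|\int\psi\tilde r\,dv\Big|+|\Lambda-w\Lambda_0|\lesssim a^2\tau^3 .\notag
\end{gather}
Since $a^2\tau^3|N|=a\tau d_0$, substituting these bounds into \eqref{Nt} proves \eqref{om}.

Multiply $\partial_tN+\Lambda N=\omega$ by $\tau^2\bar N$. We have $\Lambda|\tau N|^2\approx d_0^2$ and $\tau^2|N|=d_0/a$. So for small $\varepsilon$,
\begin{equation}\label{N2}
\Dt|\tau N|^2+c\,d_0^2\le C\tau^4d_1^2+C\|S\|_*\frac{d_0}a .
\end{equation}

The function $u$ solves $\partial_tu=\hat Bu+S_1$, where
$$
S_1=Nr+N(\Lambda\psi-w\Lambda_0\chi_0)-\omega\psi+S .
$$
By \eqref{r}, $R(Nr,u)\lesssim d_0d_1$. By \eqref{om}, the other three terms have $H_\sigma^*$ norm $O(a\tau d_0+a\tau^2d_1+\|S\|_*)$. Thus
$$
R(S_1,u)\lesssim d_0d_1+\tau^2d_1^2+\|S\|_*\|u\|_\sigma .
$$
Apply \eqref{d1} to $u$, and estimate $\rho|n_u|^2$ by \eqref{nu}. For small $\varepsilon$ this gives
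\begin{equation}\label{u2}
\Dt\LL(u)+c\,d_1^2\le Cd_0^2+C\|S\|_*\|u\|_\sigma .
\end{equation}

Let $\HH=\LL(u)+k|\tau N|^2$. Choose first $k$ large, and then $\varepsilon$ so that $k\varepsilon^4$ is small. Then \eqref{N2} and \eqref{u2} give
$$
\Dt\HH+c\D\le C\|S\|_*\big(\|u\|_\sigma+d_0/a\big).
$$
The last factor is bounded both by $C\rho^{-1/2}\D^{1/2}$ and by $C(\D^{1/2}+\|f\|)$. This proves \eqref{H}.

The first and third bounds in \eqref{ctrl} follow from \eqref{X}. For the second, the $\chi_0$ component of \eqref{quasi} shows that $|(\psi,(v\cdot\xi)\chi_0)|=w\Lambda_0$. Hence $|\xi\cdot m|\lesssim|\xi|\|P_0u\|+a^2\tau^2|N|\lesssim d_1+d_0$.
\end{proof}

Under the scaling $\xi\mapsto(t^{-1/4}\xi',t^{-3/4}\xi_3)$, the quantities $\Lambda$, $\tau$ and $d\xi$ are multiplied by $t^{-1}$, $t^{-1/4}$ and $t^{-5/4}$. Integrating first in $\xi_3$ shows that $\int(1+\tau^2)e^{-\Lambda}d\xi<\infty$. Therefore
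\begin{equation}\label{sc}
\|\tau^je^{-t\Lambda}\|_{L^2(Z)}\lesssim(1+t)^{-\frac58-\frac j4}\quad(j=0,1),\qquad
\int_{\{a^2\tau^2\le1/t\}}\tau^2d\xi\lesssim t^{-7/4}.
\end{equation}
Outside $Z$, either $a\ge\varepsilon/2$, or $a<1$ and $|\xi_3|>\varepsilon a^2/2$. In both cases $\Lambda\ge c\rho$, so
\begin{equation}\label{off}
\|\la\xi\ra^2e^{-t\Lambda}\hat n_0\|_{L^2(\R^3\setminus Z)}\lesssim(1+t)^{-3/4}\big(\|n_0\|_{L^1}+\|n_0\|_{H^2}\big).
\end{equation}

\subsection{Remainder part}

We now integrate over the frequencies.

\begin{lem}\label{decay}
Let $\partial_tf=Bf+S$ on $[0,t_*]$ with $(S,\chi_0)=0$, and put $\Sigma(t)=\|S\|_{H^2H_\sigma^*}+\|S\|_{L^1H_\sigma^*}$. Suppose that for $t\le t_*$,
\begin{equation}\label{hyp}
\|f_0\|_{H^2L^2}+\|f_0\|_{L^1L^2}\le\Theta,\qquad\int_0^t(1+s)^2\Sigma^2ds\le\Theta^2(1+t)^{1/2}.
\end{equation}
Then $\hat n(t,\cdot)$ is bounded and continuous, \eqref{R2} holds with $\Theta$ in place of $\delta$, and
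\begin{equation}\label{crude}
\int_0^t\|f\|^2_{H^2H_\sigma}ds\lesssim\Theta^2(1+t).
\end{equation}
If in addition $\|\la v\ra^2f(t)\|_{H^2L^2}^2\lesssim\Theta^2(1+t)$, then \eqref{R1} holds with $\Theta$ in place of $\delta$, and
\begin{align}
\int_0^t(1+s)^2\|\dv m\|_{L^2}^2ds&\lesssim\Theta^2(1+t)^{1/2},\label{div}\\
\int_0^t(1+s)^2\|f\|_{H^2H_\sigma}^2ds&\lesssim\Theta^2(1+t)^{7/4}.\label{sig}
\end{align}
The constants do not depend on $t_*$.
\end{lem}

\begin{proof}
\emph{Step 1: uniform bounds.} Summing \eqref{hyp} over dyadic time intervals gives $\int\Sigma\,dt\lesssim\Theta$ and $\int\Sigma^2dt\lesssim\Theta^2$. By \eqref{en},
$$
\Dt(W\hat f,\hat f)+c\|P_1\hat f\|_\sigma^2\le C\|\hat S\|_*^2+C\|\hat S\|_*\|\hat f\| .
$$
We use this inequality at fixed $\xi$, and also integrated against $\la\xi\ra^4d\xi$. The result is
\begin{equation}\label{unif}
\sup_\xi\|\hat f(t,\xi)\|^2+\|f(t)\|_{H^2L^2}^2+\int_0^t\|P_1f\|_{H^2H_\sigma}^2ds\lesssim\Theta^2 ,
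\end{equation}
which implies \eqref{crude}. The second alternative in \eqref{H} now gives
\begin{equation}\label{Dk}
\sup_{\xi\neq0}\int_0^t\D(s,\xi)\,ds\lesssim\Theta^2 .
\end{equation}

The functions $\hat f_0$ and $\hat S$ are continuous in $\xi$. By the energy bound and uniqueness for \eqref{ode}, $\hat f$ is therefore weakly continuous in $\xi$ with values in $L^2_tH_\sigma$. Hence $\hat n(t)=\hat n_0-i\int_0^t\xi\cdot\hat m\,ds$ is continuous in $\xi$.

\emph{Step 2: the slow amplitude.} On $Z$,
$$
N(t)=e^{-t\Lambda}N(0)+\int_0^te^{-(t-s)\Lambda}\omega\,ds,\qquad|N(0)-\hat n_0|\lesssim\tau\Theta .
$$
Let $t_1\le t$. We use \eqref{om}, the bound $a\tau d_0\lesssim\tau\Lambda\Theta$, the Cauchy-Schwarz inequality and \eqref{Dk} to obtain
\begin{align}
\int_0^{t_1}e^{-(t-s)\Lambda}|\omega|\,ds&\lesssim\tau\Theta e^{-(t-t_1)\Lambda},\label{early}\\
\Big(\int_{t_1}^te^{-(t-s)\Lambda}|\omega|\,ds\Big)^2&\lesssim\int_{t_1}^t\big(\D+\rho^{-1}\|\hat S\|_*^2\big)ds .\label{late}
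\end{align}
Taking $t_1=t$ in \eqref{early} proves \eqref{R2} on $Z$. Outside $Z$, \eqref{R2} follows from \eqref{unif}.

\emph{Step 3: Fourier splitting.} Let $\mathbf H=\int\la\xi\ra^4\HH\,d\xi$ and $\mathbf D=\int\la\xi\ra^4\D\,d\xi$. Since $\rho^{-1}$ is locally integrable in $\R^3$,
\begin{equation}\label{Sint}
\int\la\xi\ra^4\rho^{-1}\|\hat S\|_*^2d\xi\lesssim\Sigma^2 .
\end{equation}
So \eqref{H} gives $\mathbf H'+c\mathbf D\le C\Sigma^2$. Put $T=1+t$, and let $\theta$ be small. We claim that
\begin{equation}\label{split}
\mathbf H\le C\theta T\mathbf D+C_\theta\Theta^2T^{-3/2}.
\end{equation}
For $\theta T\le2$ this follows from \eqref{unif}. For $\theta T>2$ we estimate the three parts of $\HH$:
\begin{align*}
\|P_0u\|^2&\le\theta Td_1^2+C\Theta^21_{\{\rho\le1/(\theta T)\}},\\
|\tau N|^2&\le\theta Td_0^2+C\Theta^2\tau^21_{Z\cap\{a^2\tau^2\le1/(\theta T)\}},\\
\|P_1u\|^2&\le\theta Td_1^2+C(\theta T)^{-4}\|\hat f\|_2^2 .
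\end{align*}
The last line comes from splitting at $\la v\ra=\theta T$ and from $\|\psi\|_2\lesssim1$. After integration, the final terms contribute $\Theta^2T^{-3/2}$, $\Theta^2T^{-7/4}$ and $\Theta^2T^{-3}$, up to constants depending on $\theta$. Here we used \eqref{sc} and the additional hypothesis. This proves \eqref{split}.

For a fixed small $\theta$ we conclude that
$$(T^2\mathbf H)'+cT^2\mathbf D\lesssim\Theta^2T^{-1/2}+T^2\Sigma^2,$$
and hence
\begin{equation}\label{HD}
(1+t)^2\mathbf H(t)+\int_0^t(1+s)^2\mathbf D\,ds\lesssim\Theta^2(1+t)^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} Take $t_1=t/2$ in \eqref{early} and \eqref{late}. By \eqref{sc}, \eqref{Sint}, \eqref{HD} and \eqref{hyp},
$$
\|N(t)-e^{-t\Lambda}\hat n_0\|_{L^2(Z)}\lesssim\Theta T^{-7/8}+\Theta T^{-3/4}.
$$
Together with \eqref{ctrl}, \eqref{HD} and \eqref{off}, this proves \eqref{R1}. Then \eqref{sc} and \eqref{off} give $\|f\|_{H^2L^2}\lesssim\Theta T^{-5/8}$. Finally, \eqref{div} and \eqref{sig} follow from \eqref{ctrl} and \eqref{HD}.
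\end{proof}

\noindent\emph{Proof of Theorem \ref{th1}.} Apply Lemma \ref{decay} with $S=0$ and $\Theta=\delta$. Only the additional hypothesis has to be checked. Test \eqref{ode} with $\la v\ra^4\hat f$. By \eqref{L2} and the boundedness of $|\xi|(w-1)$, we get $\Dt\|\hat f\|_2^2\lesssim\|\hat f\|_\sigma^2$. Now integrate in $\xi$ and $t$, and use \eqref{crude}. \qed

\section{The nonlinear system}\label{s4}

\subsection{Energy estimate}

If $n$ is small in $H^2$, the contraction principle gives a unique small solution of \eqref{P2}, with $\|\phi\|_{H^4}\lesssim\|n\|_{H^2}$. Since $\partial_tn+\dv m=0$, we have $(e^\phi-\Delta_x)\partial_t\phi=-\dv m$. Hence
\begin{equation}\label{phit}
\|\partial_t\phi\|_{L^\infty}\lesssim\|\partial_t\phi\|_{H^2}\lesssim\|\dv m\|_{L^2}.
\end{equation}
We write \eqref{P1} as $\partial_tf=Bf+S$, where
$$
S=\Gamma(f,f)+\kappa\nabla_x\phi\cdot\Big(\nabla_v-\frac v2\Big)f+\kappa\chi_0\,v\cdot\nabla_x(I-\Delta_x)^{-1}(e^\phi-1-\phi).
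$$
Each of the three terms is orthogonal to $\chi_0$.

\begin{lem}\label{energy}
Suppose that $\E_7(f)$ is sufficiently small. Then
\begin{equation}\label{Sest}
\Sigma^2\lesssim\E_6(f)\D_6(f).
\end{equation}
For $\ell=6,7$, the functional $\tilde\E_\ell=\sum_{|\alpha|\le2}\int e^{\kappa\phi}\|\partial_x^\alpha f\|^2_{\ell-2|\alpha|}dx$ is equivalent to $\E_\ell$, and
\begin{equation}\label{Eest}
\Dt\tilde\E_\ell+c\D_\ell\le C\|\partial_t\phi\|_{L^\infty}\tilde\E_\ell+C\|f\|_{H^2H_\sigma}^2 .
\end{equation}
\end{lem}

\begin{proof}
By the definition of the norms,
\begin{equation}\label{loss}
\Big\|\Big(\nabla_v-\frac v2\Big)g\Big\|_{j+1/2}\lesssim\|g\|_{\sigma,j+2}.
\end{equation}
Together with \eqref{L3} and the product estimates $H^2\cdot H^2\subset H^2\cap L^1$, this bounds the first two terms of $S$. The operator $\nabla_x(I-\Delta_x)^{-1}$ is bounded on $H^2$ and on $L^1$. So the third term is $O(\|n\|_{H^2}^2)$, and $\|n\|_{H^2}^2\lesssim(\E_6\D_6)^{1/2}$. This proves \eqref{Sest}.

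Now let $h=\partial_x^\alpha f$ and $j=\ell-2|\alpha|$. Apply $\partial_x^\alpha$ to \eqref{P1} and test with $e^{\kappa\phi}\la v\ra^{2j}h$, as in \cite{Guo2}. The terms $v\cdot\nabla_xh+\frac\kappa2(v\cdot\nabla_x\phi)h$ form a divergence in $x$. The magnetic term vanishes because the weight is radial. The time derivative of $e^{\kappa\phi}$ produces the first term on the right of \eqref{Eest}.

By \eqref{L2}, the operator $L$ and the linear field term contribute $c\D_\ell$ on the left and $C\|f\|^2_{H^2H_\sigma}$ on the right. After an integration by parts in $v$, the term $\nabla_x\phi\cdot\nabla_vh$ contributes $O(\|\nabla_x\phi\|_{L^\infty}\D_\ell)$.

By \eqref{loss} and \eqref{L3}, the remaining terms are bounded by integrals of the forms
\begin{align*}
&\int|\nabla_x\partial_x^{\alpha'}\phi|\,\|\partial_x^{\alpha-\alpha'}f\|_{\sigma,j+2}\|h\|_{\sigma,j}\,dx,&&0<\alpha'\le\alpha,\\
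&\int\|\partial_x^{\alpha'}f\|\,\|\partial_x^{\alpha-\alpha'}f\|_{\sigma,j}\|h\|_{\sigma,j}\,dx,&&0\le\alpha'\le\alpha .
\end{align*}
In the first, estimate the first two factors in $L^\infty\times L^2$ if $|\alpha'|=1$, and in $L^4\times L^4$ if $|\alpha'|=2$. In the second, use $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ for $|\alpha'|=0,1,2$ respectively. In every case Sobolev's inequality only involves weights that are present in $\D_\ell$. All these terms are therefore $O(\E_7^{1/2}\D_\ell)$, and they are absorbed on the left.
\end{proof}

\begin{lem}\label{local}
There are $\delta_1,t_1>0$ with the following property. If $\E_7(f_0)\le\delta_1^2$ and $M+\sqrt Mf_0\ge0$, then \eqref{P1}--\eqref{P2} has a unique solution on $[0,t_1]$ such that $\E_7$ is continuous and $\sup\E_7+\int_0^{t_1}\D_7\,dt\lesssim\E_7(f_0)$. It satisfies $F\ge0$.
\end{lem}

\begin{proof}
We use the iteration of \cite{Guo1,Guo2}. Let $F^0=M$, let $\phi^j$ be the potential of $F^j$, and solve
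$$
\partial_tF^{j+1}+v\cdot\nabla_xF^{j+1}+(b\,v\times e_3-\kappa\nabla_x\phi^j)\cdot\nabla_vF^{j+1}=Q(F^j,F^{j+1})
$$
with the given initial value. This linear degenerate parabolic equation preserves nonnegativity. It also satisfies the continuity equation, so \eqref{phit} holds for each iterate.

In terms of the perturbation, the collision terms are $\Gamma(\chi_0+f^j,f^{j+1})+\Gamma(f^j,\chi_0)$. By \eqref{L3}, the operator $\Gamma(\chi_0,\cdot)$ also satisfies \eqref{L2}. As long as $\E_7(f^j)$ is small, the proof of \eqref{Eest} with the weight $e^{\kappa\phi^j}$ gives
$$
\Dt\tilde\E_7(f^{j+1})+c\D_7(f^{j+1})\lesssim\E_7(f^{j+1})+\E_7(f^j).
$$
This bounds the iterates on a short time interval. For $g^j=f^{j+1}-f^j$, the same computation without derivatives or velocity weights gives
$$
\Dt\int e^{\kappa\phi^j}\|g^j\|^2dx+c\|g^j\|_{L^2H_\sigma}^2\lesssim\|g^j\|_{L^2L^2}^2+\big(1+\D_7(f^j)\big)\|g^{j-1}\|_{L^2L^2}^2 .
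$$
So the iteration contracts when $t_1$ and $\delta_1$ are small. The same inequality gives uniqueness, and continuity of $\E_7$ follows from the energy identity.
\end{proof}

\subsection{The decay estimate}

\noindent\emph{Proof of Theorem \ref{th2}.} On the interval of existence, define the continuous function $U$ by
\begin{align*}
U(t)^2={}&\sup_{s\le t}\Big\{\E_7(s)+(1+s)^{\frac54}\E_6(s)+(1+s)^{-\frac74}\int_0^s(1+s')^2\D_6\,ds'\Big\}\\
&+\Big(\int_0^t\|\partial_t\phi\|_{L^\infty}ds\Big)^2 .
\end{align*}
Suppose that $U=U(t_*)$ is small, and let $t\le t_*$. By \eqref{Sest} and a dyadic decomposition in time,
$$
\int_0^t(1+s)^2\Sigma^2ds\lesssim U^2\int_0^t(1+s)^{3/4}\D_6\,ds\lesssim U^4(1+t)^{1/2}.
$$
Thus \eqref{hyp} holds with $\Theta=C(\delta+U^2)$. Since $\int_0^t\|\partial_t\phi\|_{L^\infty}ds\le1$, Gronwall's inequality in \eqref{Eest} gives
\begin{equation}\label{E7}
\E_7(t)\lesssim\delta^2+\int_0^t\|f\|^2_{H^2H_\sigma}ds .
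\end{equation}
By \eqref{crude}, the right side is $O(\Theta^2(1+t))$. Hence the additional hypothesis of Lemma \ref{decay} holds, and all conclusions of that lemma are available.

Summing \eqref{div} and \eqref{sig} over dyadic intervals, and using \eqref{phit} and \eqref{E7}, we obtain
\begin{equation}\label{c1}
\int_0^t\|\partial_t\phi\|_{L^\infty}ds\lesssim\Theta,\qquad\E_7(t)\lesssim\Theta^2 .
\end{equation}
Next let $T=1+t$. Splitting at $\la v\ra=\theta T$ shows that $\E_6\le\theta T\D_6+(\theta T)^{-2}\E_7$. With $\theta$ small, \eqref{Eest} therefore yields
$$
\Dt(T^2\tilde\E_6)+cT^2\D_6\lesssim\|\partial_t\phi\|_{L^\infty}T^2\tilde\E_6+T^2\|f\|^2_{H^2H_\sigma}+T^{-1}\E_7 .
$$
By Gronwall's inequality, \eqref{sig} and \eqref{c1},
\begin{equation}\label{c2}
(1+t)^2\E_6(t)+\int_0^t(1+s)^2\D_6\,ds\lesssim\Theta^2(1+t)^{7/4}.
\end{equation}

The bounds \eqref{c1} and \eqref{c2} say that $U\le C(\delta+U^2)$. For small $\delta_0$, a continuity argument and Lemma \ref{local} give a unique global solution with $F\ge0$ and $U\lesssim\delta$. In particular $\Theta\lesssim\delta$, so \eqref{R1} and \eqref{R2} hold for this solution.

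Let $g=\G(t)*n_0$. By \eqref{P2},
$$
\phi-g=(I-\Delta_x)^{-1}\big\{(n-g)+\Delta_xg-(e^\phi-1-\phi)\big\}.
$$
Since $|\xi|\lesssim\tau$ on $Z$, the bounds \eqref{sc} and \eqref{off} give $\|\nabla_xg\|_{L^2}\lesssim\delta T^{-3/4}$. Also $\|e^\phi-1-\phi\|_{L^2}\lesssim\delta^2T^{-5/4}$. This completes (1).

By Plancherel's theorem and scaling,
$$
t^{5/4}\|g-\mathfrak m\,\G(t)\|_{L^2}^2=(2\pi)^{-3}\int e^{-2\Lambda(\xi)}\big|\hat n_0(t^{-1/4}\xi',t^{-3/4}\xi_3)-\mathfrak m\big|^2d\xi .
$$
The right side tends to zero by dominated convergence. Together with \eqref{R1}, this proves (2).

Since $\hat n(t,\cdot)$ is bounded and continuous, $\varrho$ exists and $\hat\varrho(t,\xi')=\hat n(t,\xi',0)$. By \eqref{R2},
$$
\big|\hat\varrho(t,t^{-1/4}\xi')-e^{-D_1|\xi'|^4}\hat n_0(t^{-1/4}\xi',0)\big|\le C\delta\,t^{-1/4}|\xi'| .
$$
This gives the convergence in (3).

Finally, \eqref{eta} and monotone convergence show that $\beta^2\eta(\beta)\to-(L(v_1v_2\chi_0),v_1v_2\chi_0)$ as $|\beta|\to\infty$. With $z=v-v_*$ and $\zeta=(z_2,z_1,0)$, this limit equals
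$$
\frac12\iint\zeta\cdot\Psi(z)\zeta\,M(v)M(v_*)\,dv\,dv_*=\frac15\iint|z|\,M(v)M(v_*)\,dv\,dv_*=\frac4{5\sqrt\pi}.
$$
Taking $\beta=2b$ in \eqref{Lam} gives $b^4D_1\to(1+\kappa)/(5\sqrt\pi)$. \qed

\end{document}
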